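\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\co}{\boldsymbol c}
\newcommand{\X}{\boldsymbol X}
\newcommand{\fbar}{\boldsymbol{\overline{F}}}
\newcommand{\stf}{{\star_{\!f}}}
\newcommand{\stt}{\widetilde{\star}}
\newcommand{\sX}{{\star_{\X}}}
\newcommand{\bt}{\blacktriangle}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\QMax}{QMax}
\DeclareMathOperator{\Na}{Na}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The Hilbert basis theorem for semistar operations]
{Uppers to zero and the Hilbert basis theorem\\ for arbitrary semistar operations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chang and Fontana extended a stable semistar operation of finite type $\star$ from a domain $D$ to $D[X]$ so that the quasi-Pr\"ufer, Pr\"ufer multiplication, Dedekind and Noetherian properties transfer. We study their theorem without stability and for any set $\X$ of indeterminates. The first three properties always transfer. For the Noetherian property, stability is needed only at the quasi-maximal ideals whose residue fields have cardinality at most $2^{\aleph_0}$, and this bound is optimal. For the $v$-operation we prove that every polynomial ring over a seminormal Mori domain is Mori. On the other hand, for each cardinal $1\leq\nu\leq\aleph_0$ we construct a one-dimensional local Mori domain $D$ such that $D[\X]$ is Mori if and only if $|\X|<\nu$.
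\end{abstract}

\maketitle

\section{Introduction and background results}

Throughout, $D$ is an integral domain, $K$ is its quotient field, and $\fbar(D)$ is the set of nonzero $D$-submodules of $K$. A \emph{semistar operation} on $D$ is a closure operator $E\mapsto E^\star$ on $\fbar(D)$ that commutes with multiplication by nonzero elements of $K$. We call $E$ \emph{closed} if $E=E^\star$. The operation is \emph{stable} if it preserves finite intersections. It is \emph{of finite type} if $\star=\stf$, where $E^\stf$ is the union of the $F^\star$ over the finitely generated nonzero $F\subseteq E$.

A \emph{quasi-$\star$-ideal} is a nonzero ideal $I$ with $I^\star\cap D=I$. The maximal proper ones are prime and form the set $\QMax^\star(D)$. Every proper quasi-$\stf$-ideal lies in a member of $\QMax^\stf(D)$. We put $E^{\stt}:=\bigcap\{ED_M\mid M\in\QMax^\stf(D)\}$. If $\stf$ is stable, then $\stf=\stt$ \cite[Corollary 3.9]{FH}. As usual, $E^v:=(D:(D:E))$ and $t:=v_f$.

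The domain $D$ is \emph{$\star$-Noetherian} if its quasi-$\star$-ideals satisfy the ascending chain condition. The $v$-Noetherian domains are the \emph{Mori domains}. We say that $D$ is \emph{seminormal} if $x\in K$ and $x^2,x^3\in D$ imply $x\in D$.

Let $\X$ be a nonempty set of indeterminates. We write $\co(A)$ for the $D$-module generated by the coefficients of a polynomial, or a set of polynomials, $A$. For a domain $R$, the Nagata ring $R(\X)$ is obtained from $R[\X]$ by inverting the polynomials of unit content. The ring $\Na(D,\star)$ is obtained from $D[X]$ by inverting the $g\ne0$ with $\co(g)^\star=D^\star$. An \emph{upper to zero} in $D[\X]$ is a prime $fK[\X]\cap D[\X]$ with $f$ irreducible in $K[\X]$. A semistar operation $\ast$ on $D[\X]$ is a \emph{strict extension} of $\star$ if $E[\X]^\ast=E^\star[\X]$ for all $E\in\fbar(D)$.

The following lemma lists the known facts that we use. Its first two items may be taken as definitions.

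\begin{lemma}\label{known}
Let $\star$ be a semistar operation on $D$.
\begin{enumerate}
\item $D$ is $\stf$-quasi-Pr\"ufer if and only if $D_M$ has Pr\"ufer integral closure for each $M\in\QMax^\stf(D)$, if and only if $\co(Q)^\stf=D^\star$ for each upper to zero $Q$ in $D[X]$. In this case, every prime of $D[\X]$ contained in such an $M[\X]$ is extended from $D$ \cite[Theorem 1.1, Lemmas 2.1 and 2.3]{cf}.
\item $D$ is a Pr\"ufer $\star$-multiplication domain (P$\star$MD) if and only if $D_M$ is a valuation domain for each $M\in\QMax^\stf(D)$, and then $\stf$ is stable \cite[Theorem 3.1]{fjs}. The $\star$-Dedekind domains are the $\star$-Noetherian P$\star$MDs \cite[Proposition 4.1]{eBFP}.
\item $D$ is $\star$-Noetherian if and only if each nonzero ideal $I$ contains a finitely generated $J$ with $J^\star=I^\star$, if and only if $D$ is $\stf$-Noetherian \cite[Section 3]{eBFP}.
\item If $D$ is $\stt$-Noetherian, then $\Na(D,\star)$ is Noetherian \cite[Theorem 4.36]{pi}. If $R$ is Noetherian, so is $R(\X)$ \cite{GHe}.
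\item The integral closure of $R(\X)$ is $\overline R(\X)$, where $\overline R$ is that of $R$, and $R(\X)$ is Pr\"ufer if and only if $R$ is \cite{GHo}, \cite[Theorem 33.4]{gilmer}.
\item Let $D$ be Mori. Each ring of fractions of $D$ is Mori, and its divisorial primes contract to divisorial primes of $D$. If $D$ is local with a nonzero principal maximal ideal, it is a DVR \cite{survey}. A nonzero element of $D$ lies in only finitely many divisorial primes \cite{hlv}.
\end{enumerate}
\end{lemma}

In \cite[Theorem 2.3, Corollaries 2.4 and 2.5]{CF}, Chang and Fontana constructed a strict extension $[\star]$ of $\stt$ to $D[X]$. They proved that $D$ is $\stf$-quasi-Pr\"ufer exactly when all uppers to zero are quasi-$[\star]$-maximal. They also transferred the P$\star$MD, $\stt$-Noetherian and $\stt$-Dedekind properties. Since $[\star]$ depends only on $\stt$, these are theorems about stable operations. Chang, Fontana and Park \cite{CFP} later showed that every semistar operation has a largest strict extension to $D[X]$. This raises the question of how much of \cite{CF} holds without stability.

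The difficulty lies in the Noetherian property, which has been studied for $\star=v$. Polynomial rings over a Mori domain $D$ are Mori if $D$ is integrally closed (Querr\'e \cite{Q}) or contains an uncountable field (Roitman \cite{R1}). See also \cite{B88,R2}. However, every countable field lies in a Mori domain $D$ with $D[X]$ not Mori \cite{R3}. Gabelli and Picozza \cite{GP} left open what happens in $t$-dimension one.

In Section 2 we attach to each $\star$ a strict extension $\sX$ of $\stf$ to $D[\X]$, and check the quasi-Pr\"ufer and P$\star$MD statements. That section is preparatory; for one indeterminate it is essentially contained in \cite{CF,CFP}. Our main result, Theorem \ref{basis}, is a Hilbert basis theorem for operations that need not be stable. It requires no stability at the quasi-maximal ideals with more than $2^{\aleph_0}$ residue classes. Theorem \ref{sharp} shows that this bound cannot be lowered, even for factorial domains.

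In Section 4 we confine the obstruction for Mori domains to certain exceptional primes, and so extend Querr\'e's theorem to all seminormal Mori domains. We give no intrinsic criterion at an exceptional prime. Instead, Theorem \ref{range} shows that the Mori property can first fail there at any number $\nu\leq\aleph_0$ of indeterminates, already in dimension one. This answers the question in \cite{GP}.

\section{Arbitrary semistar operations and polynomial rings}

We begin with McCoy's classical argument on zero divisors.

\begin{lemma}\label{mccoy}
Let $E\in\fbar(D)$, $A\subseteq D[\X]$ and $z\in K[\X]\setminus E[\X]$, with $zA\subseteq E[\X]$. Then there is $d\in D$ such that $dz\notin E[\X]$ and $\co(A)dz\subseteq E[\X]$.
\end{lemma}

\begin{proof}
Choose $d$ so that the class $u$ of $dz$ in $(K/E)[\X]$ is nonzero and has as few terms as possible. Fix a monomial order. Suppose that some $f\in A$ has a coefficient that does not kill $u$, and let $a$ be the highest such coefficient. Since $fu=0$, the element $a$ kills the leading coefficient of $u$. Thus $au\neq0$ has fewer terms than $u$, a contradiction.
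\end{proof}

For one indeterminate, the operation $\bt$ below and parts (a) and (d) are due to Chang, Fontana and Park \cite[Section 2]{CFP}.

\begin{theorem}\label{ext}
Let $\star$ be a semistar operation on $D$. For $A\in\fbar(D[\X])$, let $A^\bt$ be the intersection of the modules $z^{-1}E[\X]$ containing $A$, where $0\ne z\in K(\X)$ and $E\in\fbar(D)$ is closed (the empty intersection being $K(\X)$). Set $\sX:=\bt_f$.
\begin{enumerate}
\item[(a)] $\bt$ is the largest strict extension of $\star$, and $\sX$ is a strict extension of $\stf$.
\item[(b)] An upper to zero $Q$ is quasi-$\bt$-maximal if and only if $\co(Q)^\star=D^\star$.
\item[(c)] $\QMax^\sX(D[\X])$ consists of the ideals $M[\X]$ with $M\in\QMax^\stf(D)$ and the uppers to zero $Q$ with $\co(Q)^\stf=D^\star$.
\item[(d)] If $\star=v$, then $\sX$ is the $t$-operation of $D[\X]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The family of modules $z^{-1}E[\X]$ is invariant under scaling, so $\bt$ is a semistar operation. These modules are closed for every strict extension of $\star$, so $\bt$ dominates all strict extensions. Clearly $F[\X]^\bt\subseteq F^\star[\X]$ for $F\in\fbar(D)$. Conversely, if $zF[\X]\subseteq E[\X]$ with $E$ closed, then $z\in K[\X]$ and $\co(z)F\subseteq E$, whence $\co(z)F^\star\subseteq E$. So $\bt$ is strict. The assertion on $\sX$ follows by taking unions over finitely generated submodules.

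(b) Since $K$ is closed, every upper to zero is a quasi-$\bt$-ideal. We claim that, for a nonzero ideal $A$ of $D[\X]$,
\begin{equation}\label{unit}
\text{if $A$ lies in no upper to zero and $\co(A)^\star=D^\star$, then $1\in A^\bt$.}
\end{equation}
Indeed, let $zA\subseteq E[\X]$ with $E$ closed. The elements of $A$ have no common factor in $K[\X]$, so $z\in K[\X]$. If $z\notin E[\X]$, take $d$ as in Lemma \ref{mccoy}. Then $\co(A)\co(dz)\subseteq E$ gives $\co(dz)\subseteq E$, which is false. This proves \eqref{unit}.

If $\co(Q)^\star=D^\star$, then \eqref{unit} applies to every ideal strictly containing $Q$. Otherwise $(\co(Q)^\star\cap D)[\X]$ is a proper quasi-$\bt$-ideal strictly containing $Q$.

(c) The listed ideals are pairwise incomparable proper quasi-$\sX$-ideals. It therefore suffices to show that each $N\in\QMax^\sX(D[\X])$ is among them. If $\co(N)^\stf\neq D^\star$, then $N$ lies in, and so equals, some $M[\X]$. Let $\co(N)^\stf=D^\star$. If $N$ lay in no upper to zero, a finitely generated subideal of $N$ would satisfy the hypotheses of \eqref{unit}, which is impossible. Hence $N$ is an upper to zero.

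(d) For finitely generated $A$, it is enough to use the modules $E=\co(zA)^v$ in the definition of $A^\bt$. For these, $E[\X]$ is an intersection of principal fractional ideals. As $D$ itself is closed, $A^\bt=A^v$.
\end{proof}

\begin{corollary}\label{qp}
For any semistar operation $\star$ on $D$, the following are equivalent:
\begin{enumerate}
\item[(i)] $D$ is $\stf$-quasi-Pr\"ufer.
\item[(ii)] $D[\X]$ is $\sX$-quasi-Pr\"ufer.
\item[(iii)] Every upper to zero in $D[\X]$ is quasi-$\sX$-maximal.
\end{enumerate}
Moreover, $D$ is a P$\star$MD if and only if $D[\X]$ is a P$\sX$MD.
\end{corollary}

\begin{proof}
By Theorem \ref{ext} (c), the localizations of $D[\X]$ at its quasi-$\sX$-maximal ideals are the rings $D_M(\X)$ and some DVRs. So (i)$\Leftrightarrow$(ii) and the last assertion follow from Lemma \ref{known} (1), (2) and (5). Under (i), no upper to zero lies in an $M[\X]$, which gives (iii). Conversely, for $X\in\X$, an upper to zero in $D[X]$ extends to one in $D[\X]$ with the same content. Hence (iii) implies (i).
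\end{proof}

\section{Semistar Noetherian domains and polynomial rings}

A \emph{ladder} over $(D,\star)$ consists of nonzero polynomials $h_n\in D[\X]$ $(n\geq0)$, elements $z_n\in K(\X)$ and closed modules $E_n\in\fbar(D)$ $(n\geq1)$ such that
\[
z_nh_i\in E_n[\X]\quad(0\leq i<n),\qquad u_n:=z_nh_n\notin E_n[\X].
\]
We may \emph{thin} a ladder by keeping $h_0$ and any infinite set of indices $n\geq1$.

By Lemma \ref{known} (3) and Theorem \ref{ext} (a), three conditions are equivalent: $D[\X]$ is $\sX$-Noetherian; $D[\X]$ is $\ast$-Noetherian for some strict extension $\ast$ of $\star$; there is no ladder. They imply that $D$ is $\star$-Noetherian, since $I\mapsto I[\X]$ carries quasi-$\star$-ideals to quasi-$\bt$-ideals.

\begin{lemma}\label{normal}
Consider a ladder over $(D,\star)$.
\begin{enumerate}
\item[(a)] After thinning, $z_nh_i\in K[\X]$ for all $n$ and $i$.
\item[(b)] Assume also that $D$ is $\star$-Noetherian. After multiplying each $z_n$ by a suitable element of $D$, the ideal $P_n:=(E_n:_D\co(u_n))$ is a prime quasi-$\star$-ideal containing $\co(h_0)$, and
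\begin{equation}\label{ann}
f\in D[\X],\ fu_n\in E_n[\X]\ \Longrightarrow\ f\in P_n[\X].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The greatest common divisor of $h_0,\dots,h_n$ in $K[\X]$ is eventually a fixed polynomial $g$. For large $n$ we have $z_ng\in K[\X]$, and $g$ divides every $h_i$.

(b) The ideals $(E_n:_D\co(du_n))$, for $d\in D$ with $du_n\notin E_n[\X]$, are proper quasi-$\star$-ideals. Choose $d$ giving a maximal one, and replace $z_n$ by $dz_n$. Then $(E_n:_D\co(su_n))=P_n$ for all $s\in D\setminus P_n$. Hence $P_n$ is prime, and Lemma \ref{mccoy} gives \eqref{ann}. Finally, $h_0u_n=h_n(z_nh_0)\in E_n[\X]$.
\end{proof}

We call such a ladder \emph{normalized}; it stays so under thinning. The next lemma adapts the specialization argument used over uncountable fields in \cite{CG,R1}.

\begin{lemma}\label{special}
Let $D$ be $\star$-Noetherian and consider a normalized ladder. There is no uncountable set $\Lambda\subseteq D$ whose elements are pairwise incongruent modulo every $P_n$.
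\end{lemma}

\begin{proof}
Suppose that $\Lambda$ exists. The class $\bar u_n$ of $u_n$ modulo $E_nD_{P_n}[\X]$ is nonzero. Its coefficients lie in $(E_nD_{P_n}:P_n)/E_nD_{P_n}$, which is a vector space over the quotient field of $D/P_n$. A nonzero polynomial with coefficients in a vector space remains nonzero when one variable is specialized, with finitely many exceptional values.

Only countably many variables occur in the ladder. Give them values in $\Lambda$ one at a time, keeping all $h_n$ and all $\bar u_n$ nonzero. This is possible because each step excludes only countably many values. We obtain a point $\lambda$ with $x_n:=h_n(\lambda)\neq0$ and $u_n(\lambda)\notin E_n$ for all $n$.

Put $y_n:=u_n(\lambda)/x_n$. Evaluating $u_nh_i=(z_nh_i)h_n$ gives $y_nx_i\in E_n$ for $i<n$, while $y_nx_n\notin E_n$. Thus $x_n\notin(x_0,\dots,x_{n-1})^\star$ for all $n$, a contradiction.
\end{proof}

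We say that $\star$ is \emph{stable at} $M\in\QMax^\stf(D)$ if $I^\stf\subseteq ID_M$ for every nonzero ideal $I$ of $D$. If $\stf$ is stable, this holds at every $M$.

\begin{theorem}\label{basis}
Let $\star$ be any semistar operation on $D$, and let $\Omega$ be the set of those $M\in\QMax^\stf(D)$ at which $\star$ is not stable. Assume one of the following.
\begin{enumerate}
\item[(a)] $|D/M|>2^{\aleph_0}$ for each $M\in\Omega$.
\item[(b)] $D$ has an uncountable subset (for instance, an uncountable subfield) whose elements are pairwise incongruent modulo each $M\in\Omega$.
\item[(c)] $D/M$ is uncountable for each $M\in\Omega$, and each nonzero element of $D$ lies in only finitely many members of $\Omega$.
\end{enumerate}
Then, for every $\X$, $D$ is $\star$-Noetherian if and only if $D[\X]$ is $\sX$-Noetherian.
\end{theorem}

\begin{proof}
Suppose that $D$ is $\star$-Noetherian and has a normalized ladder. Choose $M_n\in\QMax^\stf(D)$ containing $P_n$. After thinning, either no $M_n$ is in $\Omega$ or all of them are.

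In the first case we use the Nagata ring, as in \cite[Corollary 2.5]{CF}. Put $E^\ast:=\bigcap_nED_{M_n}$. Each nonzero ideal $I$ contains a finitely generated $J$ with $I\subseteq J^\stf\subseteq J^\ast$, so $D$ is $\ast$-Noetherian. For $x\in I$, the ideal $H:=(J:_Dx)$ satisfies $H^\ast=D^\ast$, and so does a finitely generated subideal of $H$. Hence $H$ lies in no quasi-$\ast_f$-maximal ideal, and $x\in J^{\widetilde\ast}$. Thus $D$ is $\widetilde\ast$-Noetherian.

Form $\Na(D,\ast)$ with one variable $X\in\X$. By Lemma \ref{known} (4), the ring $R:=\Na(D,\ast)(\X\setminus\{X\})$ is Noetherian, so $h_n\in(h_0,\dots,h_{n-1})R$ for some $n$. Since $R\subseteq D_{M_n}(\X)$, there is $g\in D[\X]\setminus M_n[\X]$ with $gh_n\in(h_0,\dots,h_{n-1})D[\X]$. Then $gu_n\in E_n[\X]$, contrary to \eqref{ann}.

Now let all $M_n$ be in $\Omega$. Under (b), Lemma \ref{special} gives a contradiction at once. Under (c), all $M_n$ contain $\co(h_0)$, so we may thin until $M_n$ is constant. We then apply Lemma \ref{special} to a set of representatives of $D/M_n$.

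Assume (a). For infinite sets $N$ of indices, the ideals $I_N:=\bigcap_{n\in N}P_n$ contain $\co(h_0)$ and are quasi-$\star$-ideals. Choose $N$ with $I_N$ maximal. Then each element of $D\setminus I_N$ lies in $P_n$ for only finitely many $n\in N$. Let $\Gamma$ be a set of representatives of $D/I_N$, so that $|\Gamma|>2^{\aleph_0}$. Colour each pair $\{a,b\}\subseteq\Gamma$ with the finite set $\{n\in N\mid a-b\in P_n\}$.

By the Erd\H os--Rado theorem \cite{ER}, if the pairs from a set of cardinality greater than $2^{\aleph_0}$ receive countably many colours, then all pairs from some uncountable subset have the same colour. Let $\Lambda\subseteq\Gamma$ be such a subset, with colour $N_0$. Thinning to $N\setminus N_0$, we contradict Lemma \ref{special}.
\end{proof}

\begin{corollary}
For any semistar operation $\star$, $D$ is $\star$-Dedekind if and only if $D[\X]$ is $\sX$-Dedekind.
\end{corollary}

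\begin{proof}
For a P$\star$MD we have $\Omega=\emptyset$. Apply Lemma \ref{known} (2), Corollary \ref{qp} and Theorem \ref{basis}.
\end{proof}

The next theorem shows that the bound in (a) is optimal, and that the finiteness assumption in (c) cannot be dropped.

\begin{theorem}\label{sharp}
There are a factorial domain $D$, all of whose residue fields have cardinality $2^{\aleph_0}$, and a semistar operation of finite type $\star$ with $D^\star=D$, such that $D$ is $\star$-Noetherian but $D[X]$ is not $\ast$-Noetherian for any strict extension $\ast$ of $\star$.
\end{theorem}

\begin{proof}
In this proof $p$ and $q$ denote prime numbers.

\emph{Step 1: the base ring.} Take indeterminates $T_\sigma$ for real $0<\sigma<1$, and put $e_\sigma(p):=\lfloor\exp((\log p)^\sigma)\rfloor$. As $p\to\infty$, distinct monomials in the $e_\sigma(p)$ have different orders of growth, and each is $o(p)$. So every nonzero $f\in\mathbb Z[\{T_\sigma\}]$ satisfies $0<|f(e(p))|<p$ for large $p$.

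Let $O_p$ be the localization of $\mathbb Z[\{(T_\sigma-e_\sigma(p))/p\}]$ at the prime generated by $p$. It is a DVR whose residue field $\kappa_p$ has cardinality $2^{\aleph_0}$, and $f\equiv f(e(p))$ modulo $pO_p$. Hence each nonzero element of $\mathbb Q(\{T_\sigma\})$ is, for almost all $p$, a unit of $O_p$ with residue in $\mathbb F_p$. It is therefore a rational multiple of a unit of $R:=\bigcap_pO_p$. It follows that $R$ is a PID with maximal ideals $pR$, that $R/pR=\kappa_p$, and that each element of $R$ has residue in $\mathbb F_p$ for almost all $p$.

\emph{Step 2: the operation.} Let $D$ be the polynomial ring over $R$ in variables $a_{q,j}$ $(0\le j\le q)$ and $b_q,b'_q$, for all $q$. Each of its residue fields contains $R$ or some $\kappa_p$, and so has cardinality $2^{\aleph_0}$. Let $\n$ be the ideal generated by the variables, and put $N_p:=pD+\n$.

The graded ring $G_p$ associated to $N_p$ is a polynomial ring over $\kappa_p$ in these variables and the class of $p$. In $G_p$, let $\mathcal A$ be the span of all the $a_{q,j}$, and let $\mathcal B_p$ be the span of $b_p,b'_p$. Put
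\[
f_q:=\sum_{j=0}^qa_{q,j}X^j,\qquad g_p:=b_p+b'_pX.
\]
For $\lambda=(r:r')$, write $f_q(\lambda)=\sum_j a_{q,j}r^{q-j}r'^{\,j}$ and $g_p(\lambda)=rb_p+r'b'_p$. Let $U_p\subseteq\mathcal A\mathcal B_p$ be the $\kappa_p$-span of the coefficients of all $f_qg_p$ with $q\neq p$, together with the $p+1$ values $f_p(\lambda)g_p(\lambda)$ for $\lambda\in\mathbb P^1(\mathbb F_p)$. We note two properties.
\begin{enumerate}
\item[(i)] If a product of two nonzero linear forms lies in $U_p$, then one factor is in $\mathcal A$ and the other is in $\mathcal B_p$.
\item[(ii)] In every element of $U_p$, the monomials $a_{q,j}b'_p$ and $a_{q,j+1}b_p$ have the same coefficient.
\end{enumerate}

Let $E_p$ be the ideal between $N_p^3$ and $N_p^2$ with $E_p/N_p^3=U_p$. Taking the intersection of all modules $xE_p$ $(0\ne x\in K)$ that contain a given module defines a semistar operation. Let $\star$ be the associated operation of finite type. Each $E_p$ is closed, and so is $D=(E_p:E_p)$.

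We have $f_qg_p\in E_p[X]$ for $q\neq p$. But $f_pg_p\notin E_p[X]$, because its $p+2$ coefficients are linearly independent, while only $p+1$ of the generators of $U_p$ involve the $a_{p,j}$. So the $f_p$, $g_p$, $E_p$ form a ladder.

\emph{Step 3: $D$ is $\star$-Noetherian.} Otherwise there are $x_n\in D$, $y_n\in K$ and primes $p_n$ with
\[
y_nx_i\in E_{p_n}\quad(i<n),\qquad y_nx_n\notin E_{p_n}.
\]
Divide the $x_i$ by their greatest common divisor and multiply the $y_n$ by it. After discarding finitely many terms, all $y_n$ lie in $D$. We may assume that $p_n$ is constant or strictly increasing. Bars will denote initial forms in $G_{p_n}$.

Let $p_n=p$ be constant. The ring $D/E_p$ is local. If $x_n\notin N_p$, then $y_{n+1}\in E_p$; if $y_n\notin N_p$, then $x_{n-1}\in E_p$. Both are impossible. So, after dropping the first term, all $\bar x_n$ and $\bar y_n$ are linear forms. The displayed conditions make each of these two sequences linearly independent. Hence almost all their terms lie outside the plane $\mathcal B_p$, contradicting (i).

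Let $p_n$ be increasing. Discarding initial terms, assume that $x_1$ has the least $\n$-adic order $e$ among the $x_i$. Let $x_i^*$ be the homogeneous part of $x_i$ of degree $e$. Take $n$ so large that, for $p=p_n$, the form $x_1^*$ is nonzero modulo $p$ and involves neither $b_p$ nor $b'_p$. Since $y_nx_1\in N_p^2$ and $y_nx_n\notin N_p^3$, the form $\bar y_n$ has degree $2-e$. In $G_p$ we thus have
\[
\bar y_nx_i^*\in U_p\quad(i<n),\qquad \bar y_nx_n^*\notin U_p.
\]
If $e=0$, then $\bar y_n\in U_p$, which contradicts the last condition. If $e=2$, then $x_1^*\in U_p$, although it does not involve $b_p,b'_p$. So $e=1$. By (i), $\bar y_n=\gamma b_p+\gamma'b'_p$, and $x_i^*\in\mathcal A$ modulo $p$ for $i<n$. By (ii), for $i<n$, the coefficients of $a_{q,j}$ and $a_{q,j+1}$ in $x_i^*$ form a multiple of $(\gamma,\gamma')$ modulo $p$.

For fixed $i$ this holds modulo infinitely many primes. Hence every $x_i^*$ involves only the $a_{q,j}$, and all these pairs of coefficients, for all $i$, are multiples of one coprime pair $(r,r')\in R^2$. For large $n$, the reduction $\lambda$ of $(r:r')$ modulo $p=p_n$ equals $(\gamma:\gamma')$, and it lies in $\mathbb P^1(\mathbb F_p)$ by Step 1. So $\bar y_n$ is a multiple of $g_p(\lambda)$, and $x_n^*$ reduces to a linear combination of the $f_q(\lambda)$. Therefore $\bar y_nx_n^*\in U_p$, a contradiction.
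\end{proof}

\section{Mori domains and polynomial rings}

In this section all ladders have $E_n=D$. Thus $D[\X]$ is Mori if and only if there is no ladder over $D$.

Call a divisorial prime $P$ of a Mori domain $D$ \emph{exceptional} if $D/P$ is countable and $PD_P$ is not a radical ideal of the ring $(PD_P:PD_P)$. The use of this ring to study seminormal Mori domains goes back to Barucci \cite{B89}.

\begin{theorem}\label{mori}
The ring $D[\X]$ is Mori if and only if $D$ is Mori and $D_P[\X]$ is Mori for each exceptional prime $P$ of $D$.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma \ref{known} (6) and the remarks opening Section 3. Assume that it holds and that there is a ladder. Being exceptional depends only on $D_P$, so the condition passes to rings of fractions of $D$. Among all these rings and all ladders over them, choose a pair for which the number of divisorial primes containing $\co(h_0)$ is least. This number is finite by Lemma \ref{known} (6). Call the chosen ring $D$ again.

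Normalize the ladder and thin it so that $P_n=P$ is constant. By Lemma \ref{special}, $D/P$ is countable. Put $A:=D_P$ and $\m:=PA$. By \eqref{ann} we still have a ladder over $A$, so $A[\X]$ is not Mori. Hence $P$ is not exceptional, that is, $\m$ is a radical ideal of $T:=(\m:\m)$. Also $A$ is not a DVR, so $\m$ is not principal and $T=(A:\m)$. In particular, $u_n\in T[\X]\setminus A[\X]$, and $\m$ and $T$ are divisorial over $A$.

For $i<j<n$ we have $(z_nh_i)u_j=(z_nh_j)(z_jh_i)\in D[\X]$, so $z_nh_i\in P[\X]$ by \eqref{ann}. Keeping only the even indices, we may assume that
\begin{equation}\label{inm}
z_nh_i\in\m[\X]\quad\text{for all }i<n.
\end{equation}

The divisorial ideals of $T$, and the ideals $(\m:_TS)$ with $S\subseteq T$, are divisorial fractional ideals of $A$ contained in $T$. So $T$ is Mori, and the reduced ring $T/\m$ has the ascending chain condition on annihilators. Consequently $\m$ is the intersection of finitely many minimal primes in $T$. After thinning, one of them, $\mathfrak q$, satisfies $u_n\notin\mathfrak q[\X]$ for all $n$. The local Mori domain $B:=T_{\mathfrak q}$ has maximal ideal $\n=\m B$.

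Put $w_n:=z_nh_{n+1}\in K[\X]$. Then $w_n(z_{n+1}h_n)=u_nu_{n+1}\notin\n[\X]$. So \eqref{inm} gives
\begin{equation}\label{notB}
w_n\notin B[\X].
\end{equation}
If $\n$ were principal, $B$ would be a DVR. Its Gauss valuation would then be negative on $h_{n+1}/h_n=w_n/u_n$ for all $n$, and nonnegative on all $h_n$, which is absurd. Hence $(B:\n)=(\n:\n)$.

Choose a finitely generated ideal $F$ of $A$ with $F^v=\m$. We claim that $(B:F)=B$. Let $xF\subseteq B$. Then $sxF\subseteq T$ for some $s\in T\setminus\mathfrak q$, and so $sx\m\subseteq T$, since $T$ is divisorial. Thus $x\in(B:\n)=(\n:\n)$, and $xF\subseteq\m B$. Then $s'xF\subseteq\m$ for some $s'\in T\setminus\mathfrak q$, and so $s'x\m\subseteq\m$. This means $s'x\in T$, whence $x\in B$.

By the claim and \eqref{notB}, no power of $F$ multiplies $w_n$ into $A[\X]$. As $F$ is finitely generated, one of its nonzero generators $a$ satisfies $w_n\notin A'[\X]$ for infinitely many indices $n_1<n_2<\cdots$, where $A':=A[1/a]$. Since $aT\subseteq A$, we have $T\subseteq A'$, so $z_nh_i\in A'[\X]$ for $i\leq n$. Therefore
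\[
h'_0:=h_0,\qquad h'_l:=h_{n_l+1},\qquad z'_l:=z_{n_l}
\]
is a ladder over $A'$. But $A'$ is a ring of fractions of $D$ with $PA'=A'$. By Lemma \ref{known} (6), it has fewer divisorial primes containing $\co(h_0)$ than $D$ has. This contradicts our choice.
\end{proof}

\begin{corollary}
Let $D$ be a Mori domain such that $D_P$ is seminormal for each divisorial prime $P$ with $D/P$ countable. Then $D[\X]$ is Mori for every $\X$. In particular, every polynomial ring over a seminormal Mori domain is Mori.
\end{corollary}

\begin{proof}
Let $D_P$ be seminormal and put $\m:=PD_P$. If $x\in(\m:\m)$ and $x^2\in\m$, then $x^3\in\m$. So $x\in D_P$, and hence $x\in\m$. Thus $D$ has no exceptional primes. The last assertion follows because seminormality localizes.
\end{proof}

A ladder involves only countably many indeterminates, and it remains a ladder when more are adjoined. So if some polynomial ring over a Mori domain is not Mori, the least number $\nu$ of indeterminates for which this happens satisfies $1\leq\nu\leq\aleph_0$. We show that all these values occur. For finite $\nu$, Ced\'o and Herbera \cite{CH} proved the analogue for the chain condition on annihilators in rings with zero divisors. The link between that condition and the Mori property, and the role of a countable field, come from Roitman \cite{R1,R3}.

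\begin{theorem}\label{range}
Let $k$ be a countable (possibly finite) field, and let $1\leq\nu\leq\aleph_0$. There are a field $L\supseteq k$ and a $k$-subspace $V$ of $L$ such that
\[
D:=k+Vt+t^2L[[t]]
\]
is a one-dimensional local Mori domain for which $D[\X]$ is Mori if and only if $|\X|<\nu$.
\end{theorem}

\begin{proof}
\emph{Step 1: the construction.} Take a pair of variables $(x_s,y_s)$ for each integer $1\leq s\leq\nu$, and a second copy $(x'_s,y'_s)$. A \emph{form} is a polynomial homogeneous in each pair. List the nonzero forms over $k$ in the unprimed variables as $q_1,q_2,\dots$. Put $r_n:=\min(n,\nu)$ and $d_n:=1+\deg(q_1\cdots q_n)$. Let $\phi_{n,s}$ be the product of those among $q_1,\dots,q_n$ that involve only the first $s$ pairs.

Let $H_n$ be the space of forms in the first $r_n$ pairs that have degree $d_n$ in each of them, and let $H'_n$ be its primed copy. Let $A_n$ and $B_n$ be their duals. For $i,j\geq1$ and $n:=\min(i,j)$, let $J_{ij}$ be the ideal generated by the forms
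\[
\phi_{n,s-1}\,\delta_s\quad(1\leq s\leq r_n),\qquad\text{where }\delta_s:=x_sy'_s-y_sx'_s,
\]
together with $\phi_{n,r_n}$ if $i=j$. Let $V_{ij}\subseteq A_i\otimes B_j$ be the annihilator of $J_{ij}\cap(H_i\otimes H'_j)$.

Put $A:=\bigoplus A_i$, $B:=\bigoplus B_j$ and $V:=\bigoplus V_{ij}$. Let $L$ be the quotient field of the symmetric algebra of $A\oplus B$, and identify $A\otimes B$ with $AB\subseteq L$. The ring $D$ is local with maximal ideal $Vt+t^2L[[t]]$. It is one-dimensional because each nonzero ideal contains some $t^NL[[t]]$.

Suppose that $\X$ contains distinct indeterminates $X_s$, $1\le s\leq\nu$. Let $\alpha_n\in A_n[\X]$ and $\beta_n\in B_n[\X]$ be the evaluations at $(X_s,1)_s$. All $\delta_s$ vanish at this point, and no $\phi_{n,r_n}$ does. So $\alpha_i\beta_n\in V[\X]$ exactly when $i\neq n$. Hence $h_n:=t^2\alpha_{n+1}$ and $z_n:=t^{-1}\beta_{n+1}$ form a ladder, and $D[\X]$ is not Mori.

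\emph{Step 2.} Let $F/k$ be a field extension of transcendence degree $m<\nu$, and let a subscript $F$ denote extension of scalars. We claim that \emph{there are no sequences $\alpha_n\in A_F$, $\beta_n\in B_F$ such that $\alpha_n\beta_n\notin V_F$ for all $n$, and either $\alpha_i\beta_n\in V_F$ for all $i<n$, or $\alpha_n\beta_i\in V_F$ for all $i<n$.}

Suppose that there are. Since $V=\bigoplus V_{ij}$, we may replace $\alpha_n$ and $\beta_n$ by suitable components, lying in $(A_{i_n})_F$ and $(B_{j_n})_F$. Each sequence is linearly independent. Hence $i_n,j_n\to\infty$, and we may assume that $i_n,j_n>m$ for all $n$.

Let $\lambda=(\lambda_1,\dots,\lambda_s)$, with $\lambda_l=(a_l:b_l)\in\mathbb P^1(F)$. Say that a nonzero $\alpha\in(A_i)_F$ \emph{passes through} $\lambda$ if $s\le r_i$ and $\alpha$ kills all multiples of the linear forms $b_lx_l-a_ly_l$, $l\leq s$. Use the same words for $(B_j)_F$, with primed variables. For a given $\alpha$, each $\lambda_l$ is unique, since two distinct such linear forms generate $(x_l,y_l)$.

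Call $\lambda$ \emph{generic} if no nonzero form over $k$ in the first $s$ pairs vanishes at it; this forces $s\leq m$. Call $\lambda$ \emph{critical} if it is not generic but $(\lambda_1,\dots,\lambda_{s-1})$ is. A nonzero functional passes through at most one critical tuple.

Let $\alpha\in(A_i)_F$ and $\beta\in(B_j)_F$ be nonzero, with $\alpha\beta\in V_F$ and $n:=\min(i,j)>m$. We show that they pass through a common critical tuple. Suppose that both pass through a generic tuple $\lambda$ of length $s-1$, possibly empty. Then $s\leq m+1\leq r_n$ and $\phi_{n,s-1}(\lambda)\neq0$. Modulo the linear forms of $\lambda$, every form of degree $d_i$ in each of the first $s-1$ pairs is therefore a multiple of $\phi_{n,s-1}$. So $\alpha\otimes\beta$ kills all multiples of $\delta_s$. That is,
\[
\alpha(x_sf)\,\beta(y'_sg)=\alpha(y_sf)\,\beta(x'_sg)
\]
for all forms $f,g$ of the appropriate degrees. Each of the two families of vectors $(\alpha(x_sf),\alpha(y_sf))$ and $(\beta(x'_sg),\beta(y'_sg))$ has a nonzero member. Hence all their nonzero members represent one point $\lambda_s$, and $\alpha,\beta$ pass through $(\lambda_1,\dots,\lambda_s)$. Repeating this, we reach a critical tuple.

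It follows that all $\alpha_n$ and $\beta_n$ with $n\geq2$ pass through the same critical tuple $\lambda$, say of length $s$. Choose a form $q_c$ in the first $s$ pairs that vanishes at $\lambda$, and then $n\geq 2$ with $i_n,j_n\geq c$. Every generator of $J_{i_nj_n}$ is divisible by $q_c$ or by some $\delta_l$ with $l\leq s$. So it lies in the ideal generated by the primed and unprimed linear forms of $\lambda$. Thus $\alpha_n\beta_n\in V_F$, a contradiction.

\emph{Step 3.} Let $|\X|<\nu$. Here we allow $\X=\emptyset$, for which Lemmas \ref{mccoy} and \ref{normal} (a) still hold. Suppose that there is a ladder over $D$, with all $z_nh_i\in K[\X]$. Let $\ord$ be the Gauss extension of the $t$-adic valuation, whose residue field is $L(\X)$. We have
\[
\ord h_n\geq0,\qquad \ord z_n\geq-\ord h_0,\qquad \ord(z_nh_n)\leq1.
\]
So after thinning, $\ord h_n$ and $\ord z_n$ are constant for $n\geq1$, and their sum $e$ is $0$ or $1$.

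If $e=0$, then $z_3h_1\in D[\X]$ has a unit coefficient, and $(z_3h_1)u_2=(z_3h_2)(z_2h_1)\in D[\X]$. Lemma \ref{mccoy} then gives $u_2\in D[\X]$, which is false. So $e=1$.

Put $F:=k(\X)$, and let $\bar h_n,\bar z_n\in L(\X)$ be the initial coefficients with respect to $t$. Since $V_F\cap L[\X]=V[\X]$, we have
\[
\bar z_n\bar h_i\in V_F\quad(1\leq i<n),\qquad \bar z_n\bar h_n\notin V_F.
\]
In particular, each of the two sequences is linearly independent over $F$.

The field $L(\X)$ is the quotient field of the bigraded polynomial ring $S:=\operatorname{Sym}_F(A_F\oplus B_F)$. Write $\bar h_2/\bar h_1=f/g$ in lowest terms in $S$. For $n\geq3$, both $\bar z_n\bar h_1$ and $\bar z_n\bar h_2$ have bidegree $(1,1)$. Hence $g$ divides $\bar z_n\bar h_1$, and $f,g$ are bihomogeneous of the same bidegree. This bidegree is not $(0,0)$, because $\bar h_1,\bar h_2$ are independent. It is not $(1,1)$, because $\bar z_3,\bar z_4$ are independent.

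Suppose that $g\in A_F$; the case $g\in B_F$ is symmetric. Multiply all $\bar h_i$ by $g/\bar h_1$, and all $\bar z_n$ by its inverse. Then $\bar z_n\in B_F$ for $n\geq3$. For $i\geq3$, the linear forms $\bar z_{i+1}$ and $\bar z_{i+2}$ are coprime, and both multiply $\bar h_i$ into $A_FB_F$. Hence $\bar h_i\in A_F$. This contradicts Step 2, so $D[\X]$ is Mori. Taking $\X=\emptyset$ shows that $D$ is Mori.
\end{proof}

With $\nu=1$, Theorem \ref{range} also shows that uncountability cannot be weakened in parts (b) and (c) of Theorem \ref{basis}, even for local domains of dimension one.

\end{document}
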